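\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\case}[1]{\smallskip\noindent{\bf Case #1}\quad}

\title{\bf A short proof of Alspach's cycle decomposition conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bryant, Horsley and Pettersson proved that the obvious necessary conditions suffice for
decomposing a complete graph, or a complete graph less a perfect matching, into cycles of
prescribed lengths. We give a short proof of their theorem. The proof is an induction on the
number of vertices, built on a single edge-switching lemma. It involves no computer search, and
the only earlier result it assumes is Walecki's decomposition into Hamilton cycles.
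\end{abstract}

\section{Introduction}

A collection of subgraphs \emph{decomposes} a graph if each edge of the graph lies in exactly one
of them. Alspach \cite{Als} asked in 1981 whether the evident restrictions are the only ones on
the cycle lengths in a decomposition of the complete graph $K_n$, a perfect matching being set
aside when $n$ is even. Bryant, Horsley and Pettersson \cite{BHP} showed that they are. Our
purpose is to give a short proof of their result.

\begin{theorem}\label{main}
The graph $K_n$ can be decomposed into cycles of lengths $m_1,\ldots,m_t$ if and only if $n$ is
odd, $3\leq m_i\leq n$ for each $i$, and $\sum m_i=\frac{n(n-1)}2$. It can be decomposed into a
perfect matching and cycles of lengths $m_1,\ldots,m_t$ if and only if $n$ is even,
$3\leq m_i\leq n$ for each $i$, and $\sum m_i=\frac{n(n-2)}2$.
\end{theorem}

Throughout, $k=\lfloor\frac{n-1}2\rfloor$. As in \cite{BHP}, a list $M$ of integers is
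\emph{$n$-admissible} if its entries lie between $3$ and $n$ and have sum $nk$, and an
\emph{$(M)$-decomposition} of $K_n$ consists of cycles whose lengths are given by $M$, together
with a perfect matching if $n$ is even. Necessity in Theorem \ref{main} follows by counting
degrees and edges. So we must find an $(M)$-decomposition of $K_n$ for every $n$-admissible $M$.

The lists $(3,\ldots,3)$ and $(n,\ldots,n)$ go back to Kirkman and to Walecki (see \cite{Wal}),
and cycles of any one length were dealt with by Alspach and Gavlas \cite{AG} and \v{S}ajna
\cite{Saj}. Bryant and Horsley \cite{BHlong,BHasym} developed operations that equalise and merge
cycles, and used them to reduce the problem to a restricted family of lists. The proof in
\cite{BHP} starts from this reduction. It handles lists with at most one Hamilton cycle by adding
vertices to a smaller complete graph, and the others by decomposing circulant graphs. It relies on
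Langford sequences, Hamilton decompositions of Cayley graphs, the result of \cite{BM} on triangles
and Hamilton cycles, Balister's computation \cite{Bal} for $n\leq14$, and extensive tables found
by computer. We need neither the reduction nor any of these ingredients.

Our approach is to add two vertices $\infty_1$ and $\infty_2$ to $K_{n-2}$. A cycle through both
of them leaves one or two paths in $K_{n-2}$. We obtain paths of the right lengths from cycles
supplied by induction, and then use switches to spread their ends evenly, after which they can be
joined to $\infty_1$ and $\infty_2$. This deals with nearly all lists having $k$ entries greater
than $3$. Otherwise $\infty_1$ and $\infty_2$ must also lie in triangles. We take these triangles
in pairs with a common vertex, and we must keep the ends of all the paths away from the common
vertices. This is arranged by going down to $K_{n-4}$.

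Several of the tools are adapted from earlier work. Lemma \ref{switch} is a form of the switching
technique of Bryant, Horsley and Maenhaut \cite{BHM,BHlong}, which Bryant \cite{Bry} applied to
paths. Lemma \ref{extend} is in the spirit of Hilton's extension of path decompositions to
Hamilton decompositions \cite{Hil}. The elementary Lemmas \ref{many3} and \ref{many4}(i) come from
Section 4 of the arXiv version of \cite{BHP}, and we prove them again here.

We begin with the decompositions that are given explicitly. Exponents in a list denote
multiplicities.

\begin{lemma}\label{small}
There is an $(M)$-decomposition of $K_n$ whenever $M$ is $n$-admissible and $n\leq6$, or $n$ is
odd and $M=(n^k)$, or $n=8$ and $M=(8,4,3^4)$, or $n=9$ and $M=(9,3^9)$.
\end{lemma}

\begin{proof}
For odd $n\geq 3$, Walecki's cycles $(\infty,i,i+1,i-1,i+2,i-2,\ldots,i+k)$, $0\leq i<k$,
decompose the complete graph on $\mathbb Z_{2k}\cup\{\infty\}$ \cite{Wal}. The cases $n\leq4$ are
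trivial, and the rest are as follows. For even $n$ the unused edges form a perfect matching.
\[
\begin{array}[b]{|c|c|l|}
\hline
n&M&\text{cycles}\\ \hline
5&(4,3^2)&(1,3,2,4),\ (0,1,2),\ (0,3,4)\\
6&(6^2)&(0,1,2,3,5,4),\ (0,2,4,3,1,5)\\
6&(6,3^2)&(0,1,2,3,4,5),\ (0,2,4),\ (1,3,5)\\
6&(5,4,3)&(1,3,2,4,5),\ (0,4,3,5),\ (0,1,2)\\
6&(4^3)&(0,1,3,4),\ (0,2,3,5),\ (1,2,4,5)\\
6&(3^4)&(0,1,2),\ (0,4,5),\ (1,3,5),\ (2,3,4)\\
8&(8,4,3^4)&(0,6,3,5,2,4,1,7),\ (0,1,2,3),\ (0,4,5),\ (1,5,6),\ (2,6,7),\ (3,7,4)\\
9&(9,3^9)&(0,1,\ldots,8)\text{ and }(i,i+2,i+5)\text{ for }i\in\mathbb Z_9\\ \hline
\end{array}\qedhere
\]
\end{proof}

Let $\tau(M)$ be the number of entries of $M$ greater than $3$. The inductive step is divided
according to its value.

\begin{lemma}\label{caseA}
Let $n\geq7$ and suppose that Theorem \ref{main} holds for all smaller orders. If $M$ is
$n$-admissible and $\tau(M)\geq k$, then $K_n$ has an $(M)$-decomposition.
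\end{lemma}

\begin{lemma}\label{caseB}
Let $n\geq7$ and suppose that Theorem \ref{main} holds for all smaller orders. If $M$ is
$n$-admissible and $\tau(M)<k$, then $K_n$ has an $(M)$-decomposition.
\end{lemma}

These are proved in Sections \ref{secA} and \ref{secB} respectively.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Use induction on $n$. Lemma \ref{small} covers $n\leq6$, and Lemmas \ref{caseA} and \ref{caseB}
together give the inductive step.
\end{proof}

\section{Notation}

The order of the entries of a list is irrelevant. We write $\nu_i(M)$ for the multiplicity of $i$
in $M$, $(M,L)$ for the concatenation of $M$ and $L$, and $M-L$ for the result of deleting a
sublist $L$ from $M$. The complete graph on a set $S$ is $K_S$. Cycles are written
$(x_1,\ldots,x_m)$ and paths $[x_0,\ldots,x_m]$; the latter is an \emph{$m$-path}. A path may be
\emph{trivial}, consisting of one vertex, and so members of a decomposition may have no edges. A
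\emph{double path} is the union of two vertex-disjoint paths. A subgraph \emph{misses} the
vertices that it does not contain.

From now on $n\geq7$ (so $k\geq3$), $M$ is $n$-admissible, and Theorem \ref{main} is assumed for
all orders less than $n$. We fix a set $S$ of $n-2$ vertices and two further vertices $\infty_1$
and $\infty_2$. Put $\varepsilon=1$ if $n$ is odd and $\varepsilon=0$ if $n$ is even. Then
$|S|=2k-\varepsilon$, and an $(n-2)$-admissible list has sum
\begin{equation}\label{sum}
(n-2)(k-1)=nk-4k+\varepsilon .
\end{equation}

\begin{definition}
A \emph{frame} is a decomposition of $K_S$ into cycles, paths, double paths and, when $n$ is even,
one matching which misses either no vertex or exactly two vertices of $S$. These are the four
\emph{kinds} of member. A path has two \emph{ends}, which lie at the same vertex if the path is
trivial, and a double path has four. The matching has one end at each vertex it misses.

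A frame is \emph{centred} on a set $C\subseteq S$ if no end lies in $C$ and, for each $s\in C$, it
has a designated $2$-path with middle vertex $s$. These are its \emph{central paths}. We always
write $c=|C|$ and $T=S\setminus C$. Every frame is centred on $\emptyset$.
\end{definition}

\section{The case of at least $k$ cycles of length greater than $3$}\label{secA}

This section proves Lemma \ref{caseA}. We first show how to turn a frame into a decomposition of
$K_n$, and then how to obtain a suitable frame by induction. Nonempty sets $C$ will not be needed
until Section \ref{secB}.

\subsection{Preliminaries}

Let $u,v\in S$ be distinct and let $\pi$ be the transposition $(u\,v)$. Consider a decomposition
of $K_S$ in which some members, each containing exactly one of $u$ and $v$, are declared to be
\emph{released}, and every other member is of one of the four kinds. An edge of a released member
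is \emph{loose} if it is incident with $u$ or $v$. An end of an unreleased member is \emph{loose}
if it lies at $u$ or $v$. To \emph{move} an edge or end is to replace it by its image under $\pi$.

\begin{lemma}\label{switch}
For each loose edge or end $e$ there is a second loose edge or end $e'$ such that, by moving
suitable edges and ends, we can obtain a decomposition of $K_S$ in which
\begin{itemize}
\item[(1)] $e$ and $e'$ have been moved, and no other loose edge or end has; and
\item[(2)] each unreleased member keeps its kind, its numbers of edges and vertices, and its
vertices outside $\{u,v\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Close up each unreleased member that has ends, using two new vertices of its own. A path becomes a
cycle on which the new vertices are adjacent, a double path becomes a cycle on which they are not,
and the matching gains an edge at each of its ends. Ends now correspond to the new edges that meet
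$S$.

Let $E$ be the set of edges, old or new, with exactly one vertex in $\{u,v\}$. Pair off the edges
of $E$ in unreleased members as follows. In a cycle containing just one of $u$ and $v$, pair the
two edges at that vertex. In a cycle containing both, pair the first and last edges of each of its
two paths from $u$ to $v$, ignoring a path that is the single edge $uv$. In the matching, pair the
edges at $u$ and $v$ unless they coincide. Moving a pair replaces a cycle, or a path from $u$ to
$v$, by its image under $\pi$, or else exchanges the partners of $u$ and $v$ in the matching. So
(2) holds whichever pairs are moved.

Form a multigraph on $E$ by joining the two edges of each pair, and joining $uw$ to $vw$ for each
$w\in S\setminus\{u,v\}$. The loose edges and ends have degree $1$ and everything else has degree
$2$. Hence the component containing $e$ is a path from $e$ to another loose edge or end $e'$. Move
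everything in this component. It contains $uw$ if and only if it contains $vw$, so each edge of
$K_S$ is still used exactly once.
\end{proof}

We call this operation \emph{switching $u$ and $v$ at $e$}. If $u,v\in T$, then it keeps all the
ends of unreleased members in $T$, and so each unreleased central path keeps its middle vertex.

\begin{lemma}\label{extend}
Suppose that a frame centred on $C$ has exactly $k-c$ members other than its cycles, its central
paths and its matching. Suppose that these are all double paths if the frame has a perfect
matching, and that otherwise one is a path and the rest are double paths. Let $M_0$ list the
lengths of the cycles. Let $L$ have an entry $\ell+4$ for each double path with $\ell$ edges, and
an entry $\ell+3$ for the path if it has $\ell$ edges.

Then the complete graph on $S\cup\{\infty_1,\infty_2\}$ has an $(M_0,3^{2c},L)$-decomposition. The
cycles corresponding to $L$ all contain $\infty_1$ and $\infty_2$, and these vertices are
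non-adjacent on the cycles that arise from double paths.
\end{lemma}

\begin{proof}
The total number of ends is $2c+4(k-c)-2\varepsilon=2|T|$. At any vertex, the degree of a member
plus the number of its ends there is odd for the matching and even for every other member. As
$K_S$ is $(n-3)$-regular, each vertex therefore carries an even number of ends. If some $v\in T$
carries none, then some $u\in T$ carries at least four. Switch $u$ and $v$ at one of them,
releasing nothing. All the loose ends are at $u$, so two ends move from $u$ to $v$. Repeating
this, we may assume that each vertex of $T$ carries exactly two ends.

Form a multigraph on $T$ with an edge, possibly a loop, joining the two ends of each path
(including the central paths and both constituents of each double path), and an edge joining the
ends of the matching if it has any. This multigraph is $2$-regular, so it can be oriented with one
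edge leaving and one entering each vertex. For each of its edges, join the initial end to
$\infty_1$ and the terminal end to $\infty_2$. This uses every edge between $T$ and
$\{\infty_1,\infty_2\}$ once.

Each double path with $\ell$ edges has become an $(\ell+4)$-cycle. A central path $[x,s,y]$,
oriented from $x$ to $y$, is completed to the triangles $(\infty_1,x,s)$ and $(\infty_2,y,s)$, and
these account for the edges between $C$ and $\{\infty_1,\infty_2\}$. The edge $\infty_1\infty_2$
closes the remaining path into a cycle or, if there is no such path, is added to the matching.
\end{proof}

Some bookkeeping is needed for the edge $\infty_1\infty_2$ and the matching.

\begin{definition}
Let $L$ be a sublist of $M$ with at most one $3$. If $n$ is odd and $3\notin L$, one entry $m$ is
chosen as \emph{special}, and we set $\ell(m)=m-3$. If $n$ is even and $3\in L$, one entry
$m\geq5$ is chosen as \emph{special}, and we set $\ell(m)=m-5$. In the other two situations no
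entry is special. For each non-special entry we set $\ell(m)=\max(m-4,0)$. We call $\ell(m)$ the
\emph{reduced length} of the entry.
\end{definition}

In all four situations,
\begin{equation}\label{reduced}
\sum_{m\in L}\ell(m)=\sum_{m\in L}(m-4)+\varepsilon .
\end{equation}

\begin{lemma}\label{complete}
Let $L$ be as above, with $k-c$ entries. Suppose that a frame centred on $C$ consists of cycles
with lengths $M_0$, the central paths, a perfect matching if $n$ is even, and a member $P_m$ for
each entry $m$ of $L$ that is special or has $\ell(m)>0$. Suppose that $P_m$ has $\ell(m)$ edges,
contains $C$, and is a path or (if $m$ is not special) a double path. If $n$ is even and $3\in L$,
suppose also that the special path misses a vertex $y$ whose partner in the matching lies in $T$.

Then $K_n$ has an $(M_0,3^{2c},L)$-decomposition in which the cycles corresponding to $L$ all
contain two fixed vertices, and these are opposite on each non-special $4$-cycle of $L$.
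\end{lemma}

\begin{proof}
Suppose first that $n$ is even and $3\in L$. Let $m$ be the special entry, and transfer the
matching edge $yu$ to $P_m$. The result is a path or double path unless $u$ is an interior vertex
of $P_m$. In that event choose a vertex $v\neq y$ missed by $P_m$, which exists because $P_m$ has
at most $n-5$ edges. Switch $u$ and $v$ at $yu$, releasing the enlarged member. One or two of its
three edges at $u$ move to $v$, so it becomes a double path. In either event we have a member with
$m-4$ edges whose ends lie in $T$.

Now, in all cases, each path that has $m-4$ edges and represents an entry $m$ misses a vertex,
which lies in $T$. Make it a double path by adding a trivial path there. For each non-special $4$
in $L$ add a double path with no edges, and for a $3$ in $L$ add a trivial path, using vertices of
$T$. Then apply Lemma \ref{extend}.
\end{proof}

\subsection{Opening cycles into paths}

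Induction supplies cycles, whereas Lemma \ref{complete} requires paths. The next lemma converts a
cycle into a path with the help of a second member.

\begin{lemma}\label{open}
Let $A$ and $B$ be distinct members of a frame, each having between $1$ and $n-4$ edges. Suppose
that $A$ is a cycle, and that either $B$ is a path, or $B$ is a cycle and the frame has no ends.
Then there is a frame in which $A$ is replaced by a path, $B$ is replaced by a path or double
path, the other members keep their kinds, and all members keep their numbers of edges.
\end{lemma}

\begin{proof}
Let $u\in V(A)$ and $v\notin V(A)$, with exactly one of $u$ and $v$ in $B$. Release $A$ and $B$,
and switch $u$ and $v$ at an edge of $A$. If the other edge of $A$ at $u$ does not move, then $A$
becomes a path. At most one edge of $B$ moves, and one must if the frame has no ends, so $B$ ends
up as a path or double path and we are done. We may therefore assume that for any such $u$ and $v$
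we can \emph{replace $u$ by $v$ in $A$, leaving $B$ unchanged}.

Such replacements allow us to raise $\beta=|V(A)\cap V(B)|$ by one if each of $A$ and $B$ has a
vertex outside the other, and to lower it by one if $\beta>0$ and some vertex is missed by both.
Let
\[
\beta^*=\max\bigl(1,\ |V(A)|+|V(B)|-|S|+1\bigr).
\]
Since $|V(A)|\leq|S|-2$ and $2\leq|V(B)|\leq|S|-1$, we have $\beta^*\leq|V(A)|$ and
$\beta^*<|V(B)|$. Hence we can reach $\beta=\beta^*$. Then some vertex is missed by both $A$ and
$B$, and $B$ has vertices both on and off $A$. So $B$ has an edge $zx$ with $z\in V(A)$ and
$x\notin V(A)$. Let $zw$ be an edge of $A$. If $w\in V(B)$, replace $w$ in $A$ by a vertex missed
by both members; thus we may assume that $w\notin V(B)$. Now $A-zw+zx$ is a path, and $B-zx+zw$ is
a path or double path.
\end{proof}

\begin{definition}
A sublist $L$ of $M$, with a special entry chosen if one is required, is \emph{good} if
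\begin{itemize}
\item it has $k$ entries, at most one of which is $3$, and includes every entry of $M$ that is at
least $n-1$;
\item its reduced lengths are at most $n-4$, and are not $2,2,2$ if $n=7$; and
\item its reduced lengths are all zero, or at least two are positive and their total is at least
$3$.
\end{itemize}
\end{definition}

\begin{lemma}\label{good}
If $M$ has a good sublist $L$, then $K_n$ has an $(M)$-decomposition in which the cycles
corresponding to $L$ all contain two fixed vertices, and these are opposite on each non-special
$4$-cycle of $L$.
\end{lemma}

\begin{proof}
We first partition the positive reduced lengths into groups with sums between $3$ and $n-2$. Put
each one that is at least $3$ in a group by itself, and gather the $1$s and $2$s greedily into
groups with sum $3$ or $4$. Add the remainder, which has sum at most $2$, to any group. The
resulting sum is at most $\max(n-2,6)$, and when $n=7$ a sum of $6$ could only come from $2,2,2$.

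By \eqref{sum} and \eqref{reduced}, the list consisting of $M-L$ and the group sums is
$(n-2)$-admissible. Take a corresponding decomposition of $K_S$. For each group with more than one
element, cut its cycle into paths whose lengths are the elements of the group. Let
$A_1,\ldots,A_r$ be the cycles of the other groups, ordered so that the one belonging to the
special entry, if it is among them, comes last.

If some cycle was cut, let $A_0$ be one of the resulting paths that does not belong to the special
entry, and apply Lemma \ref{open} with $(A,B)=(A_i,A_{i-1})$ for $i=1,\ldots,r$ in turn. If no
cycle was cut, then $r\neq1$ and the frame has no ends, and we do the same for $i=2,\ldots,r$.
Each positive reduced length is now represented by a path or double path. That of the special
entry is a path, since it never served as $B$. If the special entry has reduced length zero, add a
trivial path for it. Lemma \ref{complete} with $C=\emptyset$ finishes the proof.
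\end{proof}

\subsection{Many $3$-cycles or many $4$-cycles}

\begin{lemma}\label{many3}
If $\nu_n(M)=0$ and $\nu_3(M)\geq k$, then $K_n$ has an $(M)$-decomposition.
\end{lemma}

\begin{proof}
If $n$ is odd, take an $(M-(3^k))$-decomposition of $K_{n-1}$ and form a triangle from each edge
of its matching and a new vertex $\infty$. If $n$ is even, take an $(M-(3^k),n-2)$-decomposition
of $K_{n-1}$ and split the added $(n-2)$-cycle into two matchings. The first forms $k$ triangles
with $\infty$. The second, with the edge from $\infty$ to the vertex missed by the cycle, is a
perfect matching of $K_n$.
\end{proof}

\begin{lemma}\label{many4}
There is an $(M)$-decomposition of $K_n$ if
\begin{itemize}
\item[(i)] $n$ is odd, $\nu_4(M)\geq k+1$, and every entry of $M$ is at most $n-2$; or
\item[(ii)] $n$ is even and the $k$ largest entries of $M$ are $(m,4^{k-1})$, where $m\geq7$.
\end{itemize}
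\end{lemma}

\begin{proof}
(i) Take an $(M-(4^{k+1}),5)$-decomposition of $K_S$. Replace the added $5$-cycle $(x,p,y,q,z)$ by
$(\infty_1,x,p,y)$, $(\infty_2,y,q,z)$ and $(\infty_1,\infty_2,x,z)$. Split
$S\setminus\{x,y,z\}$ into $k-2$ pairs $\{w,w'\}$, and add the cycles $(\infty_1,w,\infty_2,w')$.

(ii) Take an $(M-(m,4^{k-1}),m-4)$-decomposition of $K_S$, and let $A$ be the added cycle. Remove
one edge from the matching and regard it as a path $B$. By Lemma \ref{open} we can turn $A$ into a
path, and $B$ is still a single edge once any trivial path in it is discarded. Make $A$ a double
path by adding a trivial path, add $k-2$ double paths with no edges, and apply Lemma \ref{extend}
with $C=\emptyset$.
\end{proof}

\subsection{Proof of Lemma \ref{caseA}}

Let $L$ consist of the $k$ largest entries of $M$. Then $3\notin L$, and $L$ includes every entry
that is at least $n-1$, because $(k+1)(n-1)>nk$. By Lemma \ref{good}, we are done whenever we find
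a good sublist.

\case{1} Suppose that $n$ is odd. By Lemma \ref{small} we may assume that $L\neq(n^k)$. Make the
smallest entry of $L$ special, except that if $n=7$ and $L=(6,6,5)$ we choose a $6$. Then $L$ is
good unless it is $(4^k)$ or $(5,4^{k-1})$. In these two cases, if $M$ contains a $3$, then
$(4^{k-1},3)$ is good. If it does not, then $4\nu_4(M)\geq 7k-5\geq4(k+1)$ and Lemma
\ref{many4}(i) applies.

\case{2} Suppose that $n$ is even. Then $L$ is good unless it is $(5,5,4^{k-2})$, or $(m,4^{k-1})$
with $m\geq5$. Lemma \ref{many4}(ii) covers $m\geq7$, so we may assume that the entries of $M$
greater than $4$ are $(5)$, $(6)$ or $(5,5)$. If $\nu_4(M)\geq k$, then $(4^k)$ is good, and if
$\nu_3(M)\geq k$, then Lemma \ref{many3} applies. Otherwise $nk\leq7(k-1)+10$, which forces $n=8$
and $M=(5^2,4^2,3^2)$. Here $(5,4,3)$ is good, with $5$ special. \qed

\section{The case of fewer than $k$ cycles of length greater than $3$}\label{secB}

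This section proves Lemma \ref{caseB}. We now use central paths to produce triangles. A path with
$n-4$ edges misses only one vertex of $S$, and for Lemma \ref{extend} this vertex must lie in $T$.
We ensure this in two ways, each based on a pair of vertices $a,b\in S$. If there are many
triangles, we make the long cycles of $K_S$ miss $a$ and $b$, and put these vertices in $T$. If
there are few, we make the long cycles pass through $a$ and $b$, and take $C=\{a,b\}$.

\subsection{Preliminaries}

Central paths let us open a cycle without creating an end in $C$.

\begin{lemma}\label{opencentre}
Suppose that a frame centred on $C$ contains a cycle $A$ that meets both $C$ and $T$, and let
$v\in T\setminus V(A)$. Then there is a frame centred on $C$ in which $A$ is replaced by a path
with vertex set $V(A)\cup\{v\}$, and every other member keeps its kind, its numbers of edges and
vertices, and its vertices in $C$. Given a vertex $y\in T\setminus\{v\}$ that is matched to a
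vertex of $T$, we can also ensure that it remains matched to a vertex of $T$.
\end{lemma}

\begin{proof}
Choose an edge $sw$ of $A$ with $s\in C$ and $w\in T$, and let $[x,s,x']$ be the central path at
$s$. Suppose that $v\notin\{x,x'\}$, and name the ends so that $x\neq y$. Switch $x$ and $v$ at
$xs$, releasing this central path and, if $x\in V(A)$, also $A$. The central path becomes
$[v,s,x']$, and the partner of $y$ stays in $T$. If an edge of $A$ has moved, then $A$ has become
the required path. If not, then $A$ is unchanged.

We may thus assume that the central path is $[v,s,x']$. Replace it by $[w,s,x']$, and replace $A$
by $A-sw+sv$.
\end{proof}

\subsection{Many $3$-cycles and a Hamilton cycle}

\begin{lemma}\label{miss}
Suppose that $n\in M$ and that exactly $k-c$ entries of $M$ are at least $n-3$, where either
$c\geq4$, or $c=3$ and $n\in\{10,11\}$. If $\nu_3(M)\geq n-4+c$, then $K_n$ has an
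$(M)$-decomposition.
\end{lemma}

\begin{proof}
Since $c\leq k-1$, the hypotheses give $n\geq10$ and $n-4-c\geq3$. Let $L$ consist of the entries
that are at least $n-3$, and let $M_0=M-(L,3^{n-4+c})$. The list consisting of $M_0$, the numbers
$m-4$ for $m\in L$, and the number $n-4-c$ has sum $(n-4)(k-2)$, and is $(n-4)$-admissible. Choose
distinct $a,b\in S$, put $U=S\setminus\{a,b\}$, and take a corresponding decomposition of $K_U$.

Let $H$ be the Hamilton cycle of $K_U$ that corresponds to one entry $n$ of $L$, let $Z$ be the
added $(n-4-c)$-cycle, and let $W=U\setminus V(Z)$, so that $|W|=c$. Choose an edge $wz$ of $H$
with $w\in W$ and $z\in V(Z)$. We decompose $H$, $Z$ and the edges of $K_S$ at $a$ and $b$ as
follows.
\begin{itemize}
\item If $Z$ has even length, join its edges alternately to $a$ and $b$ to form triangles. Take
the path $H-wz+wa+ab$, and the central paths $[z,w,b]$ and $[a,s,b]$ for $s\in W\setminus\{w\}$.
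Here $C=W$.
\item If $Z$ has odd length, choose an edge $zz'$ of $Z$ and a vertex $x\in W\setminus\{w\}$. Join
the edges of $Z-zz'$ alternately to $a$ and $b$ to form triangles, starting with $a$ at $z'$, and
add the triangle $(a,b,x)$. Take the path $H-wz+wb+za$, and the central paths $[z,w,a]$,
$[z,z',b]$ and $[a,s,b]$ for $s\in W\setminus\{w,x\}$. Here $C=(W\setminus\{x\})\cup\{z'\}$.
\end{itemize}
Either way we obtain $n-4-c$ triangles, a path with $n-3$ edges, and $c$ central paths. With the
other members of the decomposition of $K_U$, these form a frame centred on $C$. When $n$ is even,
its matching has ends $a$ and $b$.

Let $A$ be the cycle corresponding to any other entry of $L$. It misses the two vertices $a$ and
$b$ of $T$, and we claim that it meets both $C$ and $T$. It misses at most three vertices of $U$,
so it meets $C$ if $c\geq4$; and in that case $k\geq c+2\geq6$, so $|V(A)|\geq n-7>k-2\geq c$ and
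$A$ meets $T$. If $c=3$, the existence of $A$ forces $n=11$. Then $|V(A)|\geq4>c$, $Z$ is a
$4$-cycle and $C=W$. As $A$ and $Z$ cannot both fit in a $K_4$, the claim again holds.

Apply Lemma \ref{opencentre} to each such cycle in turn. Each resulting path misses a vertex of
$T$, where we add a trivial path to make it a double path. Lemma \ref{extend} now gives an
$(M_0,3^{n-4-c},3^{2c},L)$-decomposition of $K_n$, as required.
\end{proof}

\subsection{Few $3$-cycles and a Hamilton cycle}

\begin{lemma}\label{through}
Let $n\geq9$. Let $L$ be a sublist of $M$ with $k-2$ entries, including $n$, of which at most one
is $3$ and the others are at least $7$. Take $n$ as its special entry if one is required. Form
$M^*$ from $M$ by deleting $L$ and four further $3$s, and inserting a $4$ and the positive reduced
lengths of $L$. Suppose that $M^*$ is $(n-2)$-admissible and has a sublist $L^*$ which is good for
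the order $n-2$, contains all the inserted entries, and does not have the inserted $4$ as its
special entry. Then $K_n$ has an $(M)$-decomposition.
\end{lemma}

\begin{proof}
Lemma \ref{good}, applied with $n-2$ in place of $n$, gives an $(M^*)$-decomposition of $K_S$ in
which the inserted cycles all contain two vertices $a$ and $b$, and the inserted $4$-cycle has the
form $(a,x,b,x')$. Split it into $[x,a,x']$ and $[x,b,x']$ to obtain a frame centred on
$C=\{a,b\}$.

Each of the other inserted cycles contains $C$, meets $T$, and, having length at most $n-3$,
misses a vertex of $T$. Open them in turn by Lemma \ref{opencentre}, leaving that of the special
entry until last. If $n$ is even and $3\in L$, this last cycle has length $n-5$ and so misses three
vertices. One of them is matched to neither $a$ nor $b$; take it as $y$, and take another as $v$.
Lemma \ref{complete} now applies.
\end{proof}

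\subsection{Proof of Lemma \ref{caseB}}

If $n\notin M$, then $3\nu_3(M)\geq nk-(k-1)(n-1)\geq3k$ and Lemma \ref{many3} applies. So assume
that $n\in M$. Let $d=k-\tau(M)\geq1$, and let $j$ be the number of entries of $M$ in
$\{4,\ldots,n-4\}$. The number $c$ in Lemma \ref{miss} is then $d+j$, and
\begin{equation}\label{triangles}
3\nu_3(M)=dn+\sum_{m\in M,\ m>3}(n-m)\ \geq\ dn+4j .
\end{equation}

\case{1} Suppose that $d=1$. Let $L$ consist of the entries greater than $3$ and one $3$, with $n$
special if $n$ is even. Then $\ell(n)\geq3$, so $L$ is good if $M$ has a second entry greater than
$4$. Otherwise $M$ consists of $n$, $k-2$ fours and some threes, and $3\nu_3(M)=(n-4)(k-1)+4$. For
$n=7,\ldots,11$ the right side is $10,12,19,22,32$. So either $M=(8,4,3^4)$, which is covered by
Lemma \ref{small}, or $n\geq12$. In the latter case $c=k-1\geq4$ and
\[
3\nu_3(M)-3(n-4+c)=(k-4)(n-7)-5\geq0,
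\]
so Lemma \ref{miss} applies.

\case{2} Suppose that $d\geq3$, so that $n\geq9$. By \eqref{triangles},
\[
3\nu_3(M)-3(n-4+c)\geq(d-3)(n-3)+j+3>0 .
\]
So Lemma \ref{miss} applies unless $d=3$, $j=0$ and $n\notin\{10,11\}$. If $n=9$, then $M=(9,3^9)$
and we use Lemma \ref{small}. We are left with the following situation.
\begin{itemize}
\item[(A)] $d=3$, $n\geq12$, and every entry greater than $3$ is at least $n-3$.
\end{itemize}

\case{3} Suppose that $d=2$. Then $n\geq9$, since otherwise $\tau(M)=1$ and \eqref{triangles}
gives $3\nu_3(M)=2n\in\{14,16\}$. Let $m_1\leq m_2$ be the two smallest entries greater than $3$.
If $n\leq10$, then $m_2=n$, and $m_1\in\{6,9\}$ by divisibility. If $n\geq11$ and $j\leq1$, then
$m_2\geq n-3\geq8$. If $j\geq2$, then $n\geq11$ and $c\geq4$, so Lemma \ref{miss} applies unless
$\nu_3(M)\leq n-3+j$. In that event \eqref{triangles} gives
\[
2n+(n-m_1)+(n-m_2)+4(j-2)\leq3(n-3+j),
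\]
so $m_1+m_2\geq n+3\geq14$. We are therefore left with two more situations.
\begin{itemize}
\item[(B)] $d=2$ and $m_1\geq n-1$.
\item[(C)] $d=2$, $m_1\leq n-2$, $m_1+m_2\geq n+1$, and either $m_2\geq8$ or
$M=(11,7^2,3^{10})$.
\end{itemize}

We settle (A), (B) and (C) by Lemma \ref{through}. Let $N$ be the list of entries of $M$ greater
than $3$, and choose $L$ and $L^*$ as follows.
\[
\begin{array}{|c|c|l|}
\hline
&L&L^*\\ \hline
\text{(A)}&(N,3)&\text{the inserted entries and a }3\\
\text{(B)}&N&\text{the inserted entries}\\
\text{(C)}&(N-(m_1),3)&\text{the inserted entries and }m_1\\ \hline
\end{array}
\]
There are enough $3$s for this, because $\nu_3(M)\geq6$ by \eqref{triangles}. The entries of $M^*$
lie between $3$ and $n-2$, so $M^*$ is $(n-2)$-admissible by \eqref{sum} and \eqref{reduced}. The
list $L^*$ has $k-1$ entries, at most one of which is $3$, and includes every entry of $M^*$
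greater than $3$. If it needs a special entry, choose the inserted entry $\ell(n)$, which is at
most $n-3$. It remains to check the conditions on positive reduced lengths for $L^*$.

If $n\leq10$, then $L^*=(6,5,4)$ in every case, and this is good. If $n\geq11$, then
$\ell(n)\geq7$, so it is enough to find a second entry of $L^*$ that is at least $5$. In (A) and
(B), a second entry of $N$ has reduced length at least $5$. In (C), either $m_1\geq5$, or $m_1=4$
and $m_2-4\geq n-7$ is a second inserted entry. The latter is at least $5$ unless $N=(11,8,4)$,
which is impossible because $55-23$ is not divisible by $3$. Hence $L^*$ is good, and Lemma
\ref{through} completes the proof. \qed

\end{document}
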